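\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,indentfirst}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\stat}[2]{\par\medskip\textbf{#1} \textit{#2}\par\medskip}
\newcommand{\pf}{\textit{Proof}: }
\newcommand{\qed}{$\blacksquare$\par\medskip}

\begin{document}

\title{\textbf{On the amount of noise needed for stochasticity in nearly-elastic systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle in a bounded domain loses energy of order $\ve$ at each collision with the wall. Freidlin and Hu described its slow motion, in one dimension and for a planar billiard, by adding noise and sending first $\ve$ and then the noise to zero. We prove convergence to a branching motion on a graph in any dimension, with a potential and any number of wells, when $\ve$ and the noise vanish together. Apart from non-degeneracy conditions, we only need the strength of the noise per collision to be much larger than $\ve$. For the model problems this condition is necessary and sufficient; in the billiard case this is so on every smooth table of positive curvature. On these tables we also find all loss functions for which the billiard theorem of Freidlin and Hu holds. For some it fails.
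\end{abstract}

\section{Introduction}

Consider a particle of unit mass which moves in a potential $F(q)$ inside a bounded domain of $\R^d$ and loses energy of order $\ve$ whenever it hits the wall. As the energy goes down, the accessible region splits into wells, these split again, and so on. On the time scale $1/\ve$ the particle is described by a point $Y^\ve_t$ of a tree $\Gamma$, which records the energy and the well. The well chosen at a splitting changes over and over as $\ve\downarrow0$, so $Y^\ve$ has, as a rule, no limit.

Freidlin and Hu [6] obtained a limit by adding noise. For $d=1$ they perturbed the coefficients of restitution ([6], Theorem 3.2). For a convex planar billiard with two wells they let the angle of reflection diffuse for a time $\delta$ at each collision ([6], Theorem 5.1). In both cases $\ve$ goes to zero first and the noise afterwards. The limit $Y$ is deterministic on the edges of $\Gamma$ and branches at random at the vertices. They also raised the problem of a particle in a potential with several degrees of freedom, and suggested that a much wider class of noises should give the same limit.

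Hu [7] extended the one-dimensional result to collisions which may add energy. For smooth systems, random capture into wells was studied in [2], [3], [13], and with many degrees of freedom and a regularizing noise in [5]. Neishtadt ([13], Section 2) asks when successive captures can be regarded as independent. Ergodicity of convex billiards with a fixed noise in the angle is proved in [11]. We know of no earlier treatment of the joint limit for systems with collisions.

We show in Section 4 that $Y^\ve$ converges to $Y$, with independent branchings, in any dimension, with a potential, a general law of restitution and any number of wells (Theorem 4.1). For $d\ge2$ the noise may be any perturbation of the direction which preserves the cosine law and has spectral gap $\gamma\gg\ve$. Two non-degeneracy conditions are required, and we check them for convex domains with potentials of the kind pictured in [6]. If the elastic motion is ergodic and there is one splitting, no noise is needed (Theorem 4.2). In these two theorems the initial state must have a density; we do not know how to remove this assumption for general $F$.

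For the model problems of [6] the starting point may be deterministic, and the answer is complete (Sections 5 and 6). For $d=1$, with noise $\ve\sigma\xi$ in the coefficient of restitution, convergence holds if and only if $\sigma^2/\ve\to\infty$. For the billiard on a smooth table of positive curvature, with loss $\ve c$, it holds for all starting points and all positions of the dividing wall if and only if
$$\delta/\ve\to\infty\quad\text{and}\quad c\text{ is constant or non-arithmetic}.$$
The second condition is of the type familiar from Markov renewal theory [8]. It is absent from [6], and Lemma 5.7 and Theorem 5.1 of that paper fail without it, for instance in the disc with $c(s,\theta)=1+\theta/\pi$.

Renewal theorems do not apply directly here, since the fast motion depends on the energy and its spectral gap vanishes with $\ve$. We use instead that the dynamics almost preserves the Liouville measure, as in Anosov's averaging theorem [1]. This gives an energy estimate for the capture probabilities, and a balance of fluxes then identifies them. No analysis of the motion near a vertex is needed. Deterministic starting points are treated by Nash's method [12]. The necessity of $\delta\gg\ve$ combines Lazutkin's invariant curves [10] with an argument from [4].

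\section{The model and its regularization}

Let $F$ be smooth and $H(q,p)=|p|^2/2+F(q)$. A \emph{well} consists of an energy interval $(h^-,h^+]$ and a component $W$ of $\{q\in G:F(q)<h^+\}$, where $G\subset\R^d$ is a bounded domain with piecewise smooth boundary. Its \emph{wall} $S$ is the smooth part of $\partial G$ which bounds $W$, with inward normal $\mathbf n$. We assume that $F<h^-$ at some point of $S$, and at every point if $d=1$.

A \emph{state} is a pair $z=(q,p)$ with $q\in S$ and $p\cdot\mathbf n>0$. Put $\omega=p/|p|$ and $x=(q,\omega)$. The Liouville measure on states is
$$\lambda=(p\cdot\mathbf n)\,dq\,dp=\mu_h(dx)\,dh,\qquad \mu_h=(2(h-F(q)))_+^{(d-1)/2}(\omega\cdot\mathbf n)\,dq\,d\omega .$$
Let $M$ be the set of states with $h^-<H\le h^+$. Let $\tau(z)$ be the duration of the flight $\ddot q=-\nabla F$ from $z$ to the wall, and $f(z)$ the state after the mirror reflection. The map $f$ is an almost everywhere defined bijection of $M$ which preserves $H$ and $\lambda$. Also $\int_M\tau\,d\lambda<\infty$, since this integral is a phase volume. Norms are those of $L^2(M,\lambda)$ unless we say otherwise.

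After the reflection, $z$ is replaced by $Rz=(q,p-\ve b_\ve(q,p))$. Put $\ell_\ve=(H-H\circ R)/\ve$. We assume that $b_\ve$ is uniformly Lipschitz in $p$, that it is tangent to the wall when $p$ is, and that $\ell_\ve\ge0$. At energies near $[h^-,h^+]$ we assume that $b_\ve$ converges uniformly, with its first derivatives, to a field $b$ with bounded continuous derivatives, and that the limiting \emph{loss} $\ell=p\cdot b$ is positive. This includes $b=cp$ (coefficient of restitution $1-\ve c$), normal restitution $b=c\,(p\cdot\mathbf n)\mathbf n$, and the rule $H\mapsto H-\ve c(x)$ of [6], Section 5.

Extended by mirror symmetry, $p\mapsto p-\ve b_\ve$ is a Lipschitz-small perturbation of the identity of $\R^d$ which multiplies $p\cdot\mathbf n$ by $1+O(\ve)$. So $R$ is a bijection of the set of states, and
$$R\text{ carries }\lambda\text{ to }j\lambda,\qquad j=1+O(\ve).\eqno(2.1)$$

Now we add noise, independently at each collision. If $d\ge2$, the direction $\omega$ is resampled from a Markov kernel $Q$, which may depend on $q,H,\ve$ and preserves the cosine law $(\omega\cdot\mathbf n)d\omega$. Let $\Pi$ be the average in $\omega$ with respect to this law. Let $\gamma$ be such that, in $L^2$ of the cosine law and for all $q,H$,
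$$\|Qw\|^2\le\|w\|^2-\gamma\|w-\Pi w\|^2 .\eqno(2.2)$$
The same inequality then holds for $Q^*$. If $d=1$ we put $Q=\Pi=I$ and $\gamma=1$, and we replace $b_\ve$ by $b_\ve+\sigma\xi p$. Here $\xi\ge0$ is a bounded random variable with a continuous density, which may depend on the wall. Unless stated otherwise, in Sections 3--5 we assume that, as $\ve\downarrow0$,
$$\gamma/\ve\to\infty\quad(d\ge2);\qquad \sigma\to0,\quad\sigma^2/\ve\to\infty\quad(d=1).\eqno(2.3)$$

The noise in the billiard of [6] is $Q_\delta=e^{\delta\mathcal L}$. Here $x=(s,\theta)$ are the arc length and the angle with the tangent, and $\mathcal L=(2\sin\theta)^{-1}\partial_\theta\,a(\theta)\,\partial_\theta$, with $a$ smooth and positive and with reflection at $0$ and $\pi$. The Dirichlet form $\frac12\int a\,(w')^2d\theta$ controls $\sup|w-\Pi w|^2$. Hence one can take $\gamma=\delta/C$ for $\delta\le1$, and $\|Q_t\|_{L^2\to L^\infty}\le Ct^{-1/2}$. Consequently,
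$$\text{the kernel of }Q_t\text{ with respect to }\sin\theta\,d\theta\text{ is at most }C/t,\quad t\le1.\eqno(2.4)$$

The chain $Z_n$ is obtained by applying $f$, $R$, $Q$ in turn. Put $H_n=H(Z_n)$ and $N=\min\{n:H_n\le h^-\}$. The last application of $Q$ changes neither $q$ nor $H$, and we postpone it until the particle is passed to the next well. Thus, within one well, $Q=I$ on $\{H\le h^-\}$.

We consider a finite tree of wells, each with its own collision law. A well is either \emph{terminal} or \emph{divided} into wells with upper level $h^-$. In the latter case their walls $S_i$ cut $S\cap\{F<h^-\}$ into disjoint parts, up to a null set. The division may be caused by the potential or by new walls of height $h^-$. At step $N$ the particle passes to the well whose wall it has just hit; in a terminal well it is stopped. The terminal levels can be as close to the bottom as one wishes. The energy intervals are the edges of $\Gamma$. Let $Y^\ve_t$ be the position on $\Gamma$ at time $t/\ve$, interpolated linearly between collisions. Weak convergence always refers to $C([0,t_0],\Gamma)$ for every $t_0$.

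In each well put
$$T(h)=\int\tau\,d\mu_h,\qquad D(h)=\int\ell\,d\mu_h,\qquad\Theta(h)=\int_{h^-}^h\frac{T(h')}{D(h')}\,dh' .$$
The function $D$ is continuous and positive on $[h^-,h^+]$, and $\Theta$ is continuous and strictly increasing. The process $Y$ starts from the limiting initial energy and moves down each edge so that $\Theta$ decreases at unit speed, that is, $\dot H=-D/T$. At the bottom of a divided well it enters the $i$-th well, independently of the past, with probability
$$p_i=\frac1{D(h^-)}\int_{\{q\in S_i\}}\ell\,d\mu_{h^-}.\eqno(2.5)$$

Our first condition says that the noise connects the wall.

\medskip
(E) \textit{Every bounded $f$-invariant function on $M$ which does not depend on $\omega$ is a function of $H$.}
\medskip

For $d=1$ this only means that the particle bounces between the two points of $S$, if there are two. For $d\ge2$, call a flight from $q$ to $q'$ \emph{regular} if it meets the wall only at its ends, transversally, and $\omega\mapsto q'$ is a local diffeomorphism there. Flights near a regular one are parametrized by $(q,q',H)$. We write $\Lambda(q,q',H)$ for the value of $\ell$ at the end of such a flight.

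\medskip
(N) \textit{For almost every $h$ there are regular flights $q_0\to q_1$ and $q_1\to q_2$ of energy $h$ with $\nabla_{q_1}[\Lambda(q_0,q_1,h)+\Lambda(q_1,q_2,h)]\ne0$.}
\medskip

The two flights need not be related by the law of reflection.

\stat{Lemma 2.1}{Let $d\ge2$. (a) If $F=0$ and $W$ is convex, then (E) holds.

(b) Let $\partial G$ be smooth with positive principal curvatures, let $\partial F/\partial\mathbf n\ge0$ on $S$, and let $S\cap\{F<h\}$ be connected for almost every $h$. Then (E) holds. Condition (N) holds for normal restitution. It holds for $b=cp$ with constant $c$ if $F$ is not constant on $S\cap\{F<h\}$ for almost every $h$.}

\pf (a) Say that $q,q'\in S$ see each other if neither lies in the tangent plane at the other. On such pairs $\mu_h$ is equivalent to $dq\,dq'$. The wall is not contained in two hyperplanes, so
$$\text{any two points of }S\text{ are both seen from a set of positive measure.}\eqno(2.6)$$
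This gives (E).

(b) Flights are geodesics of the metric $(h-F)|dq|^2$. By our assumptions the wall is strictly convex in this metric. So any two close points of $S\cap\{F<h\}$ are joined by a short regular flight, which becomes tangent to the wall as the points merge. On almost every level, a function as in (E) is therefore locally constant in $q$, hence constant. For normal restitution take $q_2=q_0$. The sum in (N) is positive and tends to zero as $q_1\to q_0$, so its gradient is not identically zero. For $b=cp$ the sum is $2c(2h-F(q_1)-F(q_2))$, and we take $q_1$ non-critical for $F|_S$. \qed

Part (b) applies to the two-dimensional problem posed in the introduction of [6] when, for instance, the boundary has positive curvature and $F$ is concave with $\partial F/\partial\mathbf n\ge0$. Indeed, two different arcs of $\partial G\cap\{F<h\}$ are then separated by a chord lying in $\{F\ge h\}$.

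\section{Averaging inside a well}

Fix a well which satisfies (E). Put $Uw=w\circ f$ and $Rw=\E\,w\circ R$, where the expectation is over $\xi$. Functions on $M$ are extended by zero, so $P=URQ$ is the transition operator of the chain killed at step $N$. By (2.1), $R$ and $R^*$ have norm at most $1+C\ve$ in every $L^p$, and both tend to the identity strongly in $L^2$.

Call a family of initial laws $\nu_\ve$ \emph{admissible} if $\lim_{\eta\downarrow0}\limsup_{\ve\downarrow0}\nu_\ve\{H<h^-+\eta\}=0$ and, for all $\eta,t>0$, there are a constant $K$ and measures $\nu_\ve'\le\nu_\ve$ of mass at least $1-\eta$ such that, for small $\ve$,
$$\ve\sum_{n\le t/\ve}\nu_\ve'P^n\le K\lambda .\eqno(3.1)$$
This property survives changes of $\nu_\ve$ which tend to zero in total variation.

\stat{Lemma 3.1}{The family $\nu_\ve$ is admissible if (a) it has uniformly integrable densities with respect to $\lambda$, or (b) $\nu_\ve\le(K/\ve)\lambda$ and $\nu_\ve$ is carried by a layer $\{|H-a_\ve|\le K\ve\}$, where $a_\ve\to a\in(h^-,h^+]$.}

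\pf In case (a), truncate the densities and use $\lambda P\le(1+C\ve)\lambda$.

In case (b), let $A$ be the part of the layer where $\ell\circ f\ge\alpha$, with $0<\alpha\le1$. The upper limit of $\nu_\ve(A^c)$ is at most $2K^2\mu_a\{\ell\le\alpha\}$, which is small with $\alpha$. Put $w=\min\{2K+1,(a_\ve+K\ve-H)_+/\ve\}$. This function never decreases along the chain, and a step from $A$ increases it by at least $\alpha/2$. So for $\varphi\ge0$,
$$\int wP\varphi\,d\lambda+\frac\alpha2\int_AP\varphi\,d\lambda\le\int P(w\varphi)\,d\lambda\le(1+C\ve)\int w\varphi\,d\lambda .$$
Replace $\varphi$ by $P^n\varphi$, divide by $(1+C\ve)^{n+1}$ and sum. We get
$$\frac\alpha2\sum_{n\ge1}(1+C\ve)^{-n}\int_AP^n\varphi\,d\lambda\le(2K+1)\int\varphi\,d\lambda,$$
which gives (3.1) for the restriction of $\nu_\ve$ to $A$. \qed

\stat{Lemma 3.2}{For admissible initial laws, $\ve N$ is bounded in probability as $\ve\downarrow0$, and, with $\Theta=0$ below $h^-$,
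$$\max_{n\le N}\Big|\ve\sum_{i<n}\tau(Z_i)-\Theta(H_0)+\Theta(H_n)\Big|\to0\quad\text{in probability}.$$}

\pf Fix $t$. We may assume that (3.1) holds for $\nu_\ve$ itself. Let $\psi$ be bounded on $M$, with $\int\psi\,d\mu_h=0$ for almost all $h$. Put $w_k=\ve\sum_{n<k}P^n\psi$.

We first show that $\|w_k\|\to0$ for any choice of $k=k(\ve)\le t/\ve$. The function $g=\ve\sum_{n<k}P^{*n}w_k$ is uniformly bounded, $g-P^*g=O(\ve)$, and $\|w_k\|^2=(\psi,g)$. Put $\tilde g=R^*U^*g$, so that $P^*g=Q^*\tilde g$. By (2.2),
$$\|g\|^2-C\ve\le\|Q^*\tilde g\|^2\le\|g\|^2+C\ve-\gamma\|\tilde g-\Pi\tilde g\|^2 .$$
Hence $\tilde g-\Pi\tilde g\to0$, and so $g-\tilde g\to0$ and $g-\Pi g\to0$. Any weak limit of $g$ is therefore independent of $\omega$ and $f$-invariant. By (E) it is a function of $H$, so $(\psi,g)\to0$.

Since $|w_{k+1}-w_k|\le C\ve$, a finite net of values of $\ve k$ shows that $w^*=\max_{k\le t/\ve}|w_k|\to0$ in $L^1(\lambda)$. By the Markov property and (3.1), for $n\le t/\ve$,
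$$\E\Big(\ve\sum_{i<n\wedge N}\psi(Z_i)\Big)^2\le2\sup|\psi|\ \ve\sum_{i<n}\E[w^*(Z_i);i<N]\le CK\|w^*\|_{L^1}\to0 .$$
Using a net again, we obtain
$$\E\max_{n\le N\wedge t/\ve}\Big|\ve\sum_{i<n}\psi(Z_i)\Big|\to0 .\eqno(3.2)$$
By (3.1), the left side is at most $K\|\psi\|_{L^1}$ for any $\psi$. Truncating and subtracting the means over the levels, we extend (3.2) to all $\psi\in L^1(\lambda)$ with zero means.

Take $\psi=\tau-\Theta'(H)\,\ell\circ f$. If $B\in C^1(\R)$, then, uniformly in $n\le N\wedge t/\ve$,
$$\ve\sum_{i<n}B'(H_i)\,\ell(fZ_i)=B(H_0)-B(H_n)+o(1).$$
Approximate $\Theta'$ by $B'$ in $L^1(h^-,h^+)$ and use (3.1). This proves the assertion for $n\le N\wedge t/\ve$. The same argument with $\tau$ replaced by $1$ shows that, with probability tending to one, $\ve(N\wedge t/\ve)$ is less than a constant independent of $t$. If $t$ exceeds this constant, then $N<t/\ve$. \qed

\section{The case of general potential}

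We now find the law of $Z_N$. Let $\varphi_\ve$ be functions on $\{H\le h^-\}$ with $|\varphi_\ve|\le1$. Put $u(z)=\E_z[\varphi_\ve(Z_N);N<\infty]$ on $M$, and $u=\varphi_\ve$ below $h^-$. Then $u=URQu$ on $M$. Put $v=\Pi u$.

\stat{Lemma 4.1}{We have $\|u-v\|\to0$, $\|Qu-v\|\to0$ and
$$\E\int_M|v(z)-v(Rfz)|^2d\lambda\to0.\eqno(4.1)$$
If $d=1$, then also $\int_M\mathrm{Var}_\xi\,u(Rz)\,d\lambda\le C\ve$.}

\pf The set $R(M)\setminus M$ has measure $O(\ve)$. By (2.1) and (2.2),
$$\|u\|^2+\int_M\mathrm{Var}_\xi\,(Qu)(Rz)\,d\lambda=\int_MR[(Qu)^2]\,d\lambda\le\|u\|^2-\gamma\|u-v\|^2+C\ve .$$
This bounds the variance and gives $\|Qu-v\|^2\le\|u-v\|^2\le C\ve/\gamma$. Inserting these bounds in $u=URQu$ gives (4.1). \qed

Let $L_h=\{z:H(Rz)\le h<H(z)\}$. Define the fluxes
$$\Phi(h)=\frac1\ve\,\E\int_{L_h}(Qu)(Rz)\,d\lambda,\qquad\Phi_1(h)=\frac1\ve\,\E\lambda(L_h).$$
For given $x$ with $F(q)<h$, the energies in $L_h$ fill an interval of length $\ve(\ell+o(1))$. So $\Phi_1\to D$ boundedly. Let $\pi_\ve$ be the normalized image under $R$ of $\lambda$ restricted to $L_{h^-}$, averaged over $\xi$. Then $\pi_\ve(u)=\Phi(h^-)/\Phi_1(h^-)$. The measure $\pi_\ve$ is at most $C\lambda/\ve$, is carried by $\{h^--C\ve\le H\le h^-\}$, and satisfies $\pi_\ve\{q\in S_i\}\to p_i$.

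Call $u$ \emph{flat} on an energy interval $\Delta$ if there are uniformly bounded functions $V=V_\ve(H)$ with $|V'|\le C/\ve$ such that, for every $t$,
$$\int_{\{H\in\Delta\}}|u-V(H+\ve t)|\,d\lambda\to0 .$$
By the bound on $V'$, a supremum over bounded $t$ can then be put under the integral.

\stat{Lemma 4.2}{Suppose that almost every level has a neighborhood on which $u$ is flat. Then $u-\pi_\ve(u)\to0$ in $L^1(M,\lambda)$, and $\E|u(Z_0)-\pi_\ve(u)|\to0$ for admissible initial laws.}

\pf Subtracting a constant from $u$, we may assume that $\Phi(h^-)=0$. Let $M_h=\{h^-<H\le h\}$. Since $R$ does not increase the energy,
$$\1_{M_h}(z)=\1_{M_h}(Rz)-\1_{L_h}(z)+\1_{L_{h^-}}(z).$$
Multiply by $(Qu)(Rz)$, integrate, and take the expectation. The left side gives $\int_{M_h}u\,d\lambda=\int_{M_h}Qu\,d\lambda$. By (2.1),
$$\Phi(h)=\frac1\ve\int_{M_h}(\E j-1)\,Qu\,d\lambda,\qquad\text{so}\qquad|\Phi(h)|\le C\int_{M_h}|u|\,d\lambda .\eqno(4.2)$$
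On the other hand,
$$|\Phi(h)-\Phi_1(h)V(h)|\le\frac C\ve\int_{\{h-C\ve\le H\le h\}}|Qu-V(h)|\,d\lambda .$$
Integrate this in $h$ over a compact part of an interval of flatness. By Lemma 4.1, $\Phi-DV\to0$ in $L^1$ there, and so $u-\Phi(H)/D(H)\to0$ in $L^1(\lambda)$ over these levels. Finitely many such intervals cover $(h^-,h^+)$ up to a set of arbitrarily small measure, and all our functions are bounded. Hence the last convergence holds on $M$. With (4.2), it shows that $m(h)=\int_{M_h}|u|\,d\lambda$ satisfies $m(h)\le C\int_{h^-}^hm+o(1)$, uniformly in $h$. Gronwall's inequality gives the first assertion.

If $H_0>h^-+\eta$, then $Z_n\in M$ and $u(Z_0)=\E[u(Z_n)\mid Z_0]$ for all $n\le\eta/(C\ve)$. Average over these $n$ and use (3.1) to get the second assertion. \qed

\stat{Lemma 4.3}{If $d=1$, or if (N) holds, then almost every level has a neighborhood on which $u$ is flat.}

\pf We first find an interval $\Delta$ around the level, an open piece $S_0$ of the wall on which $F<\inf\Delta$, and bounded $V$ with $|V'|\le C/\ve$, such that
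$$v-V(H)\to0\text{ in }L^2(S_0\times\Delta),\qquad V(\cdot+\ve t)-V\to0\text{ in }L^2(\Delta)\text{ for all }t.\eqno(4.3)$$
We shrink $\Delta$ when necessary.

Let $d=1$, and let $S_0$ be one point of the wall, so that $u=v$ is a function of $H$ there. The density of $\xi$ is bounded below on some interval, and the derivative of $H(Rz)$ in $\xi$ has exact order $\ve\sigma$. So the variance bound gives, for some $\kappa>0$,
$$\frac1\sigma\int_{|s|\le2\kappa\sigma}\|u(\cdot+\ve s)-u\|^2_{L^2(\Delta)}\,ds\le C\ve .$$
For $|s|\le\kappa\sigma$, write $s=s'+(s-s')$ and average over $|s'|\le\kappa\sigma$. This gives $\|u(\cdot+\ve s)-u\|_{L^2(\Delta)}\le C\sqrt\ve$. A shift by $\ve t$ consists of $O(1/\sigma)$ such shifts, so it changes $u$ by $O(\sqrt\ve/\sigma)\to0$. Thus (4.3) holds with $V(H)=\int_0^1u(H-\ve s)\,ds$.

Let $d\ge2$. Take the flights from (N) and small neighborhoods $S_0,S_1,S_2$ of their ends. Near these flights $\lambda$ has a positive smooth density in the coordinates $(q,q',H)$. Apply (4.1) to both flights, and in the second replace $H$ by the energy left after the first. This substitution has Jacobian $1+O(\ve)$, so
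$$\int|v(q_0,H)-v(q_2,H-\ve\Sigma_\ve)|^2\,dq_0\,dq_1\,dq_2\,dH\to0,$$
where $\Sigma_\ve$ converges in $C^1$ to the sum in (N). The gradient of that sum in $q_1$ is not zero. So, after shrinking $S_0,S_2,\Delta$, the image of $dq_1$ under $\Sigma_\ve$ dominates a multiple of the Lebesgue measure on a fixed interval $I$. Hence $v(q_0,H)-v(q_2,H-\ve s)\to0$ in $L^2(S_0\times S_2\times I\times\Delta)$. Let $V(H)$ be the mean of $v(q_2,H-\ve s)$ over $S_2\times I$. Then both $v(q_0,H)$ and $v(q_2,H-\ve s)$ are close to $V(H)$ in $L^2$. Comparing the latter statement at $(H,s)$ and at $(H+\ve t,s+t)$ gives the second part of (4.3) for $|t|<|I|/2$, and hence for all $t$.

In both cases put $w=|v-V(H)|\1_\Delta(H)$. By (4.1) and (4.3), $w-URw\to0$ in $L^1$. So any weak limit of $w$ is $f$-invariant and independent of $\omega$. By (E) it is a function of $H$, and it vanishes over $S_0$, so it is zero. Since $w\ge0$, we get $w\to0$ in $L^1$. Together with (4.3) and Lemma 4.1, this proves flatness. \qed

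Putting these lemmas together, we obtain the following.

\stat{Theorem 4.1}{Assume (2.3). Let (E) hold in every well and, if $d\ge2$, let (N) hold in every divided well. Let the initial state have a fixed density with respect to $\lambda$ in the top well. Then $Y^\ve$ converges weakly to $Y$ as $\ve\downarrow0$.}

\pf The initial law is admissible by Lemma 3.1(a). Since $\Theta$ is a homeomorphism and the jumps of the energy are $O(\ve)$, Lemma 3.2 gives uniform convergence along the top edge, including the time of reaching its end. The functions $\varphi_\ve$ in Lemmas 4.2 and 4.3 are arbitrary. So the total variation distance between $\pi_\ve$ and the law of $Z_N$ tends to zero. This remains true if we condition $H_0$ to lie in an interval.

Thus the $i$-th well is entered with limiting probability $p_i$, independently of $H_0$. The bound $\pi_\ve\le C\lambda/\ve$ and the support in a layer survive the postponed noise. Hence, by Lemma 3.1(b), the conditional initial law in that well is admissible whenever $p_i>0$. We repeat the argument down the tree. \qed

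The same balance of fluxes also treats the system without noise.

\stat{Theorem 4.2}{Let $Q=I$ and $\sigma=0$. Suppose that only the top well is divided, and that in every well $f$ is ergodic on almost every level. If the initial state has a fixed density, then $Y^\ve$ converges weakly to $Y$.}

\pf In Lemma 3.2 we now have $g-R^*U^*g=O(\ve)$, and ergodicity replaces (E). It remains to show that $u-\pi_\ve(u)\to0$ weakly for every choice of $\varphi_\ve$; the proof of Theorem 4.1 then applies.

Normalize $\Phi(h^-)=0$ and let $u_0$ be a weak limit of $u$. It is $f$-invariant, hence a function of $H$. For continuous $\chi$ with compact support in $(h^-,h^+)$,
$$\int\chi\Phi\,dh=\int\chi(H)\,\ell\cdot(u\circ R)\,d\lambda+o(1)\to\int\chi Du_0\,dh .$$
The functions $(j-1)/\ve$ converge boundedly, so we can pass to the limit in the identity in (4.2). This gives $D(h)|u_0(h)|\le C\int_{h^-}^h|u_0|$ almost everywhere, and so $u_0=0$. \qed

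\textbf{Remark:} This extends Theorems 2.1 and 4.1 of [6] to any dimension. For $d=1$, with coefficients $1-\ve c_i$ at the walls $a_i$, formula (2.5) makes $p_i$ proportional to $c_i\cdot(h^--F(a_i))$. The second factor is missing from the formula printed in [6], Section 4.

\section{Model problems}

By a \emph{model problem} we mean that $F=0$, all wells are convex, $b_\ve$ is parallel to $p$, $\ell$ is bounded away from zero, and $Q$ does not depend on $H$. Then the $x$-component of $Z_n$ is itself a Markov chain. It preserves the normalized measure $\mu_h$, which does not depend on $h$ and which we denote by $\mu$. For $d\ge2$ we also view $\mu$ as a law of chords $(q,q')$. Call the loss \emph{arithmetic} at level $h$ if, for some $\beta>0$ and some measurable $g$ on $S$,
$$\Lambda(q,q',h)+g(q')-g(q)\in\beta\Z\qquad\mu\text{-almost everywhere}.\eqno(5.1)$$

\stat{Lemma 5.1}{Let $d\ge2$, and let the loss be non-arithmetic at almost every level. If $u$ is Lipschitz in $H$ on $M$ with constant $O(1/\ve)$, then $u$ is flat on every compact subinterval of $(h^-,h^+)$.}

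\pf Put $w_\ve(q,y)=v(q,h+\ve y)$; these functions are uniformly Lipschitz in $y$. By (4.1), every sequence $\ve\downarrow0$ has a subsequence along which, for almost every $h$,
$$w_\ve(q,y)-w_\ve(q',y-\Lambda(q,q',h))\to0\quad\text{in }L^1_{loc}(\mu\times dy).\eqno(5.2)$$
Fix such a non-arithmetic $h$. Along a further subsequence, $w_\ve(\cdot,y)\to w(\cdot,y)$ weakly for every $y$. Given $q$, the law of $q'$ is absolutely continuous. Approximating $\Lambda(q,\cdot,h)$ by step functions, we see that the conditional mean of the second term in (5.2) converges for almost every $q$ and every $y$. Hence $w_\ve\to w$ in $L^1_{loc}$, and $w(q,y)=w(q',y-\Lambda)$.

By (2.6), almost all the functions $w(q,\cdot)$ are translates of a single function: $w(q,y)=w_0(y-g(q))$, where $g$ can be chosen measurable. Then $\Lambda+g(q')-g(q)$ is a period of $w_0$. If $w_0$ were not constant, its periods would lie in some $\beta\Z$, contrary to our choice of $h$. So $w$ is constant.

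Put $V(h)=\int v(q,h)\,d\mu$. We have shown that $w_\ve-V(h)\to0$ in $L^1_{loc}$ for almost every $h$. Dominated convergence in $h$, the Lipschitz bound and Lemma 4.1 give flatness. \qed

\stat{Lemma 5.2}{Let $d\ge2$. If $n\gamma\to\infty$, then $\varphi_n=(UQ)^n\varphi$ tends to $\mu(\varphi)$ in $L^2(\mu)$, uniformly over functions $\varphi(x)$ with $|\varphi|\le1$.}

\pf By (2.2), $\sum_m\|\varphi_m-\Pi\varphi_m\|^2\le1/\gamma$. So for some $m<n$ both the $m$-th and the $(m+1)$-th terms are at most $C/(n\gamma)$. Then $\Pi\varphi_{m+1}(q)-\Pi\varphi_m(q')\to0$ in $L^2(\mu)$. By (2.6) and boundedness, $\Pi\varphi_m(q')-\Pi\varphi_m(q'')\to0$ in $L^2(dq'dq'')$. Thus $\varphi_m-\mu(\varphi)\to0$, and the norm of this difference does not increase with $m$. \qed

Two trajectories with the same initial $x$ and the same noise have the same $x$-component. Since $\ell_\ve$ is Lipschitz in $H$, for $n=O(1/\ve)$ the map $H_0\mapsto H_n$ satisfies
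$$C^{-1}|H_0-H_0'|\le|H_n-H_n'|\le C|H_0-H_0'| .\eqno(5.3)$$
To \emph{thicken} an initial condition means to subtract $\ve r\zeta$ from its energy. Here $0<r\le1$ is fixed, and $\zeta$ is an independent uniform variable on $[0,1]$.

\stat{Lemma 5.3}{Let $d=2$, let $\partial W$ be smooth, and let $Q=Q_\delta$ with $\ve\le\delta\le1$. Thicken a point $(x_0,H_0)$, with $H_0$ bounded away from $h^-$, and use the depth $y=(H_0-H)/\ve$ as a coordinate. Let $\rho$ be the density of $\sum_{n\ge2}\mathrm{Law}(Z_n)$ with respect to $\mu(dx)\,dy$. Fix $B>1+\sup\ell_\ve$ and put $\Omega_k=\{kB\le y<(k+1)B\}$. Then, uniformly in $x_0,\ve,\delta$,
$$\int_{\Omega_k}\rho^2\le C_r\qquad\text{for}\quad C_r/\delta\le k\le(H_0-h^-)/(2B\ve).$$}

\pf Let $A$ be the action of a flight and a loss on densities. It changes $L^2$ norms by a factor $1+O(\ve)$. Let $t\in[\delta,1]$.

\emph{Step 1: a pointwise bound.} Along a pencil of chords, $\sin\theta\,d\theta=\sin\theta\sin\theta'\,ds'/|q-q'|$. Also $|q-q'|\ge\sin\theta/C$, because a disc of fixed radius can be inscribed at any point of $\partial W$. By (2.4), after $Q_t$, $A$, $Q_t$ the component $x$ has density at most $C/t^2$, whatever its starting value. By (5.3), given all the angles, the depth has density at most $C/r$.

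Let $y^0_n$ be the depth at step $n$ for $\zeta=0$. Given the angles up to step $n$, the state obtained from $Z_n$ by $Q_t,A,Q_t$ therefore has density at most $Cr^{-1}t^{-2}\1\{|y-y_n^0|\le C\}$. Since $y^0_n$ grows by at least $1/C$ at each step, summation over $n$ gives
$$Q_tAQ_t\rho\le C_rt^{-2},\qquad\text{and in the same way}\qquad\rho\le C_r\delta^{-2}.\eqno(5.4)$$

\emph{Step 2: the flux of $\rho^2$.} For $k\ge3$ we have $\rho=Q_\delta\tilde\rho$ on $\Omega_k$, where $\tilde\rho=A\rho$. Put
$$a_k=\int_{\Omega_k}\rho^2,\qquad\mathcal D_k=\int_{\Omega_k}(\tilde\rho^2-\rho^2)\ge0 .$$
Let $J_k$ be the integral of $\tilde\rho^2$ over those points of $\Omega_k$ which come from $\Omega_{k-1}$. Then $J_{k+1}\le2a_k$. Also $a_k\le CJ_k$, since the chain spends a bounded number of steps in $\Omega_k$. Finally,
$$a_k+\mathcal D_k=J_k+(1+O(\ve))a_k-J_{k+1}.$$
So, for a suitable $C$, the numbers $\hat J_k=e^{-C\ve k}J_k$ satisfy $\mathcal D_k\le C'(\hat J_k-\hat J_{k+1})$ in our range of $k$. In particular, they do not increase.

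\emph{Step 3: a Nash inequality.} For $\alpha\ge0$ we have $(1-e^{-t\alpha})^2\le(t/\delta)(1-e^{-2\delta\alpha})$. By the spectral theorem,
$$\int_{\Omega_k}(\rho-Q_t\rho)^2\le\int_{\Omega_k}(\tilde\rho-Q_t\tilde\rho)^2\le\frac t\delta\mathcal D_k .$$
On $\Omega_{k+1}$ we have the identity
$$\rho=(\rho-Q_t\rho)+Q_tQ_\delta A(\rho-Q_t\rho)+Q_\delta Q_tAQ_t\rho .$$
With (5.4) it gives $a_{k+1}\le C(t/\delta)(\mathcal D_k+\mathcal D_{k+1})+C_rt^{-4}$. Hence, with new constants,
$$\hat J_{k+2}\le C\,\frac t\delta\,(\hat J_k-\hat J_{k+2})+C_rt^{-4},\qquad\hat J_4\le C_r\delta^{-4}.$$
As long as $\hat J_{k+2}>2C_rt^{-4}$, this implies $\hat J_{k+2}\le\hat J_k/(1+\delta/(2Ct))$. So $\hat J_k$ falls from $2C_r(t/2)^{-4}$ to $2C_rt^{-4}$ in $O(t/\delta)$ steps. Summing over $t=2\delta,4\delta,\ldots\le1$, we find that $\hat J_k\le32C_r$ after $O(1/\delta)$ steps. It remains to use $a_k\le CJ_k$. \qed

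These lemmas lead to the following.

\stat{Theorem 5.1}{Consider a model problem satisfying (2.3). If $d\ge2$, assume that in each divided well either the loss is non-arithmetic at almost every level, or $\ell_\ve$ does not depend on $x$. Let the initial energy be non-random and converge to a level in $(h^-,h^+]$ of the top well. Then $Y^\ve$ converges weakly to $Y$ in each of the following cases:

(a) the initial $x$ has a bounded density with respect to $\mu$ (for $d=1$ this allows any starting point);

(b) $d=2$, the top well has smooth boundary, $Q=Q_\delta$ with $\delta\le1$, and the initial $x$ is an arbitrary point, possibly depending on $\ve$.}

\pf Consider one well. We allow either the start (b), or a start in which $x$ has a bounded density and $H_0$, possibly dependent on $x$, lies within $O(\ve)$ of a convergent level as in Lemma 3.1(b). We prove two claims: the conclusion of Lemma 3.2 holds; and, in a divided well, the $x$-component $x_N$ of $Z_N$ converges in total variation to the law $\pi$ proportional to $\ell(x,h^-)\mu(dx)$. The next well then has a start of the second kind, up to $o(1)$ in total variation. So the theorem follows by induction.

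Thicken the start. A start of the second kind becomes admissible by Lemma 3.1(b). In case (b), run the thickened chain for $m$ steps, with $m$ uniform on the integers of $[\eta/\ve,2\eta/\ve]$ and $\eta$ small. The depth of $Z_m$ lies in the range of Lemma 5.3, because $\delta/\ve\to\infty$. The density of $Z_m$ with respect to $\mu(dx)\,dH$ is at most $C\rho/\eta$, so its squared $L^2$ norm is at most $C_r/\eta$. Thus the law of $Z_m$ is admissible. The first $m$ steps change the energy and the rescaled time by $O(\eta)$, and they do not change $\E u$. Since $\eta$ is arbitrary, the conclusions of Lemmas 3.2 and 4.2 for the elapsed time and for $\E u(Z_0)$ hold for the thickened start in both cases.

By (5.3), thickening changes the energies and the rescaled times by $O(\ve)$, and it changes $N$ by $O(1)$. This proves the first claim.

For the second claim, let $d=1$ or let the loss be non-arithmetic. Given a measurable set $A=A_\ve$ and $\eta>0$, take
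$$\varphi_\ve(x,H)=\1_A(x)\min\Big\{1,\ \frac1\eta\,\mathrm{dist}\Big(\frac{h^--H}\ve,\ \R\setminus(\eta,\ \ell(x,h^-)-\eta)\Big)\Big\}.$$
Continue the chain in the same well past step $N$. For small $\ve$, only the $N$-th collision can produce a state at which $\varphi_\ve\ne0$. So $\varphi_\ve(Z_N)$ is the sum of $\varphi_\ve$ over all collisions, and this sum has at most one non-zero term. By (5.3), $u$ is Lipschitz in $H$ with constant $C/(\eta\ve)$. It is flat by Lemma 4.3 or Lemma 5.1.

Under $\pi_\ve$, the overshoot $(h^--H)/\ve$ is asymptotically uniform on $(0,\ell(x,h^-))$, and $x$ has the limiting law $\pi$. Hence $\pi_\ve(\varphi_\ve)\ge\pi(A)-C\eta-o(1)$. Removing the thickening changes $\E u(Z_0)$ by at most $Cr/\eta$. Therefore, for the original start,
$$\mathbb P\{x_N\in A\}\ge\pi(A)-C\eta-Cr/\eta-o(1).$$
Let $r\downarrow0$ and then $\eta\downarrow0$. Since $A_\ve$ is arbitrary, the second claim follows.

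Finally, let $d\ge2$ and let $\ell_\ve$ be independent of $x$. Then $N$ is a function of $H_0$ and takes a bounded number of values, all of order $1/\ve$. For a start of the second kind, apply Lemma 5.2 separately for each value of $N$. In case (b), first use Lemma 5.3 with the auxiliary loss $\ell_\ve\equiv1$ and $r=1$. For this loss, $\rho(\cdot,y)$ is the density of $x$ at step $[y]$. So this density is bounded in $L^2(\mu)$ at some step of order $1/\delta$, and Lemma 5.2 applies from there. \qed

\textbf{Remark:} A fixed $\delta$ is allowed in case (b). For $d=1$, a diagonal argument turns the joint limit into the iterated one. So Theorem 5.1 contains Theorem 3.2 of [6], and also Theorem 5.1 of [6] for constant or non-arithmetic losses.

\section{When the regularization fails}

Say that \emph{the regularization works} if $Y^\ve$ converges weakly to $Y$ for every family of non-random starting points whose energies converge to a level of the top well above $h^-$. In that case it also converges for mixtures of starting points whose energies lie within $O(\ve)$ of such a level.

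Let us first take the billiard of [6]. The table is convex, with $C^\infty$ boundary of positive curvature. At the level $h^-$ a chord divides it into two terminal wells. A collision at $x$ costs the energy $\ve c(x)$, where $c$ is smooth and positive on the closed cylinder. The noise is $Q_\delta$, with $\delta=\delta(\ve)\in(0,1]$.

We use Lazutkin's theorem [10] in its Whitney-smooth form ([15], [9]; see also [14]). \emph{Every neighborhood of the circle $\theta=0$ contains an annulus with smooth coordinates $(\phi,I)\in\mathbb T\times[I_1,I_2]$ and the following property. For a closed set $\mathcal C\subset[I_1,I_2]$ of positive Lebesgue measure, containing $I_1$ and $I_2$, the circles $\{I=\mathrm{const}\in\mathcal C\}$ go around the cylinder and are $f$-invariant.}

\stat{Lemma 6.1}{If $\liminf\delta/\ve<\infty$, the regularization does not work, whatever $c$ is.}

\pf Pass to a sequence with $\delta\le\kappa\ve$. Given $\eta>0$, choose the annulus so that all chords in it and below it are shorter than $\eta$. Let $I$ increase away from $\theta=0$. Put $\psi=|\mathcal C\cap[I,I_2]|$ on the annulus, and extend it by constants on both sides. This function is Lipschitz, non-negative and not zero. It vanishes on chords longer than $\eta$. It is $f$-invariant, because the gaps between the circles are invariant.

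We argue as in [4]. Start $x$ with density proportional to $\psi$, so that its density at step $n$ is proportional to $\psi_n=(QU^*)^n\psi$. The operator $Q$ is self-adjoint on $L^2(\mu)$ with spectrum in $[0,1]$, and $(\psi,\psi-Q\psi)\le C_\psi\delta$. With $w=U^*\psi_n$, the Cauchy--Schwarz inequality gives
$$(\psi,\psi_n-\psi_{n+1})=(\psi,w-Qw)\le(C_\psi\delta)^{1/2}\big(\|\psi_n\|^2-\|\psi_{n+1}\|^2\big)^{1/2}.$$
Summing, we get $\|\psi_n-\psi\|^2\le2(\psi,\psi-\psi_n)\le2(C_\psi n\delta)^{1/2}\|\psi\|$.

Choose $t=t(\eta,\kappa)$ small. Then each of the first $t/\ve$ chords is longer than $\eta$ with probability at most $\eta$. So, with probability at least $1/2$, these flights take rescaled time at most $C\eta t$. During them the energy falls by about $t\min c$ or more. The process $Y$ needs time at least $t/C$ for such a fall, with $C$ independent of $\eta$. For small $\eta$ this excludes convergence. \qed

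The initial energy in this proof can have any law. So the condition $\gamma/\ve\to\infty$ cannot be weakened in Theorem 4.1 either.

\stat{Lemma 6.2}{Let $c$ be arithmetic and not constant. Then there is a position of the dividing chord for which the regularization does not work for any choice of $\delta(\ve)$. Moreover, for each fixed $\delta$ and $H_0>h^-$ and for a set of $x_0$ of positive measure, the probability of entering the first well has no limit as $\ve\downarrow0$.}

\pf Measure the energy in units of $\ve$, calling it $y$; only differences of $y$ matter. Let $\lambda_0$ be the measure which is $\mu$ in $x$ and the counting measure on $g(q)+\beta\Z$ in $y$. By (5.1), it is preserved by the flight and the loss. It is also preserved by the noise, which fixes $q$ and $y$.

Let $\nu_a$ be the flux of $\lambda_0$ through the level $-a$, that is, the image after one step of the restriction of $\lambda_0$ to the states which cross this level. By invariance, $\sum_n\nu_0P^n=\lambda_0$ on $\{y\le0\}$ for the chain without killing. So, for large $a$, the chain started from $\nu_0$ first crosses $-a$ with the distribution $\nu_a$. The mass which $\nu_a$ gives to an arc $S_1$ is
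$$m(a)=\int\1_{S_1}(q')\,\#\{y\in g(q)+\beta\Z:\ -a<y\le-a+\Lambda(q,q')\}\,d\mu .$$
This function has period $\beta$. With $e=\exp(-2\pi ig/\beta)$, condition (5.1) gives
$$\int_0^\beta m(a)\exp(2\pi ia/\beta)\,da=\frac\beta{2\pi i}\int\1_{S_1}(q')\,\big(e(q')-e(q)\big)\,d\mu .\eqno(6.1)$$
Suppose this vanishes for every arc. Then $e(q')$ is the conditional mean of $e(q)$ given $q'$. Since $|e|=1$, we get $e(q)=e(q')$ almost everywhere. So $c$ takes values in $\beta\Z$ and, being continuous, is constant. Hence $m$ is not constant for some arc, and we let the chord cut off this arc.

The measure $\nu_0$ is finite, has bounded support in $y$, and has an absolutely continuous $x$-marginal. Placing it within $O(\ve)$ of a given energy, we can realize any value of $a$ modulo $\beta$. This proves the first assertion. For fixed $\delta$, the capture probability depends only on $x_0$ and $(H_0-h^-)/\ve$. If it had a limit for almost every $x_0$, then by dominated convergence $m(a)$ would have a limit as $a\to\infty$, which it does not. \qed

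\textbf{Example.} In the unit disc $s'=s+2\theta$ modulo $2\pi$. So $c=1+\theta/\pi$ satisfies (5.1) with $\beta=1$ and $g=-s/2\pi$. Here $e=\exp(is)$, and the conditional mean of $e(q)$ given $q'$ is $-e(q')/3$. Thus (6.1) is a non-zero multiple of $\int_{S_1}\exp(is)\,ds$, which vanishes for no proper arc. For this loss the inner limit in Lemma 5.7 of [6] fails to exist, for every $\delta$ and every position of the wall.

\medskip
Theorem 5.1 and Lemmas 6.1 and 6.2 give the following.

\stat{Theorem 6.1}{On every $C^\infty$ convex table of positive curvature, the regularization works for all positions of the dividing chord if and only if $\delta/\ve\to\infty$ and $c$ is constant or non-arithmetic.}

The answer for one degree of freedom is similar.

\stat{Theorem 6.2}{Consider a model problem with $d=1$ whose top well is divided and has the coefficients of restitution $1-\ve c_i-\ve\sigma\xi$, with constants $c_1,c_2>0$ and $\sigma\to0$. The regularization works if and only if $\sigma^2/\ve\to\infty$.}

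\pf Sufficiency is Theorem 5.1. Suppose that $\sigma^2/\ve$ has a finite limit along a sequence, and let the first collision be with the first wall. If $v_n$ is the speed after $n$ collisions, then $X_n=\ve^{-1}\ln(v_0/v_n)$ is a sum of independent terms $c_i+\sigma\xi+O(\ve)$, with variances $\sigma^2(\mathrm{Var}\,\xi+o(1))$. The particle leaves the top well when $X_n$ reaches $y=\ve^{-1}\ln(v_0/\sqrt{2h^-})$.

Given $a\in\R$, we can change $v_0$ by $O(\ve)$ so that $y-\E X_{2m}=a$ for an integer $m$ of order $1/\ve$. By the central limit theorem, $X_{2m}-\E X_{2m}$ converges in law to a centered Gaussian variable $\zeta$ with finite, possibly zero, variance. The increments of $X_n$ converge uniformly to $c_1$ and $c_2$. So, for almost every $a$, the probability that the last collision is with the first wall tends to
$$\mathbb P\{a-\zeta\in(0,c_1)+(c_1+c_2)\Z\}.$$
This periodic function of $a$ has a non-zero first Fourier coefficient. Hence it is not almost everywhere equal to $c_1/(c_1+c_2)$. \qed

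\section*{References}

[1] D.V.Anosov, Averaging in systems of ordinary differential equations with rapidly oscillating solutions, \textit{Izv. Akad. Nauk SSSR Ser. Mat.}, \textbf{24}, 721--742, 1960.

[2] V.I.Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, \textit{Russian Math. Surveys}, \textbf{18}(6), 85--191, 1963.

[3] M.Brin, M.Freidlin, On stochastic behavior of perturbed Hamiltonian systems, \textit{Ergodic Theory Dynam. Systems}, \textbf{20}, 55--76, 2000.

[4] P.Constantin, A.Kiselev, L.Ryzhik, A.Zlato\v{s}, Diffusion and mixing in fluid flow, \textit{Ann. of Math.}, \textbf{168}, 643--674, 2008.

[5] M.Freidlin, Perturbation of systems with a first integral: motion on the Reeb graph, arXiv:2207.03981, 2022.

[6] M.Freidlin, W.Hu, On stochasticity in nearly-elastic systems, arXiv:1203.5468, 2012.

[7] W.Hu, On metastability in nearly-elastic systems, \textit{Asymptotic Analysis}, \textbf{79}, 65--86, 2012.

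[8] H.Kesten, Renewal theory for functionals of a Markov chain with general state space, \textit{Ann. Probab.}, \textbf{2}, 355--386, 1974.

[9] V.Kovachev, G.Popov, Invariant tori for the billiard ball map, \textit{Trans. Amer. Math. Soc.}, \textbf{317}, 45--81, 1990.

[10] V.F.Lazutkin, Existence of caustics for the billiard problem in a convex domain, \textit{Izv. Akad. Nauk SSSR Ser. Mat.}, \textbf{37}, 186--216, 1973.

[11] R.Markarian, L.T.Rolla, V.Sidoravicius, F.A.Tal, M.E.Vares, Stochastic perturbations of convex billiards, \textit{Nonlinearity}, \textbf{28}, 4425--4434, 2015.

[12] J.Nash, Continuity of solutions of parabolic and elliptic equations, \textit{Amer. J. Math.}, \textbf{80}, 931--954, 1958.

[13] A.Neishtadt, Averaging method for systems with separatrix crossing, \textit{Nonlinearity}, \textbf{30}, 2871--2917, 2017.

[14] G.Popov, Invariants of the length spectrum and spectral invariants of planar convex domains, \textit{Comm. Math. Phys.}, \textbf{161}, 335--364, 1994.

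[15] J.P\"oschel, Integrability of Hamiltonian systems on Cantor sets, \textit{Comm. Pure Appl. Math.}, \textbf{35}, 653--696, 1982.

\end{document}
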